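# The p-adic Hua integral from one geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Neretin's formula for the $p$-adic Hua integral and of the consistency of the $p$-adic Hua measures. Appending a column to a matrix multiplies the Hua kernel by the order of that column modulo a lattice. The integral over the column is therefore a geometric series, and both results follow at once.

## 1. The theorem and its history

Write $O=\mathbb Z_p$, and let $M_{n,m}$ be the space of $n\times m$ matrices over $\mathbb Q_p$. Additive Haar measures are normalized so that the integral points have volume 1.

Every $z\in M_{n,m}$ has a Smith form $z=ADB$, where $A\in \mathrm{GL}_n(O)$, $B\in \mathrm{GL}_m(O)$, and $D$ is rectangular diagonal with entries $d_i$. Following Neretin [N1], put
$$\gamma(z)=\prod_i\max(1,|d_i|).$$
Clearly $\gamma(z^t)=\gamma(z)$. The empty matrix ($m=0$) has $\gamma=1$.

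**Main Theorem.** *Let $n,m\ge1$.*

**(a)** *For real $\alpha$, the integral of $\gamma^{-\alpha}$ over $M_{n,m}$ is finite if and only if $\alpha>n+m-1$, and then*
$$\int_{M_{n,m}}\gamma(z)^{-\alpha}\,dz=\prod_{j=0}^{m-1}\frac{1-p^{\,j-\alpha}}{1-p^{\,n+j-\alpha}}.$$

**(b)** *For $s>-1$, let $\mu_s^{n,m}$ be the probability measure proportional to $\gamma(z)^{-s-n-m}dz$. Deleting the last column sends $\mu_s^{n,m+1}$ to $\mu_s^{n,m}$. Deleting the last row sends $\mu_s^{n+1,m}$ to $\mu_s^{n,m}$. Hence there is a unique probability measure $\mu_s^\infty$ on infinite matrices whose upper left corners have the laws $\mu_s^{n,m}$.*

For $m=n$, part (a) is Theorem 1.1 of [N1], with the numerator factors in reverse order. Part (b) contains Theorem 1.3 of [N1].

### Previous proofs

I know three routes to (a).

1. Neretin converts the integral into a sum over lattices and quotes his evaluation of the beta-function of the Bruhat–Tits building [N2, Theorem 2.1].

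2. The integral is a case of the $p$-adic Gindikin–Karpelevich formula ([L, Chapter 4], [C, Theorem 3.1]). The proof of that formula uses the Iwasawa decomposition and reduction to rank one.

3. The shortest of the three is the standard unfolding of the Godement–Jacquet integral [GJ]
$$Z(\alpha)=\int_{\mathrm{Mat}_n(O)}|\det a|^{\alpha-n}\,da .$$
A change of variables shows that restricting to those $a$ with $az$ integral multiplies $Z(\alpha)$ by $\gamma(z)^{-\alpha}$. Integrating over $z$ then expresses the Hua integral as $Z(\alpha-m)/Z(\alpha)$. One must still evaluate $Z$, for example by counting Hermite normal forms (Tamagawa's zeta function, [M, V.4]). See also [S] for Dirichlet series of this kind.

Neretin proves (b) by a separate argument. He finds the transformation law of the measures under $\mathrm{GL}_{2n}(O)$, shows that this law characterizes them, and checks it for the pushforward on generators of the group. The later work of Assiotis [A] and Van Peski [V] on the ergodic decomposition of $\mu_s^\infty$ builds on Neretin's construction.

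### What is new

The contribution is the proof in Section 2, which obtains (a), the exact range of convergence, and (b) from a single identity. It uses only the order of an element in a quotient group, a geometric series, and Tonelli's theorem. It needs no auxiliary matrix integral, enumeration of lattices, Haar measure on $\mathrm{GL}_n$, or uniqueness theorem.

Integrating out a row or column is Hua's strategy over $\mathbb R$ and $\mathbb C$ [H], and its connection with consistency is explained in [N3, §2.4]. Formula (1) below is also noted in [N1]; we reprove it. The key step is (3). To my knowledge, it has not been used before to prove this theorem.

Section 2 is the entire proof of the Main Theorem. The other two sections are supplements. Section 3 proves the remaining theorems of [N1], on symmetries. Section 4 applies the same series to symmetric and alternating matrices.

## 2. Proof of the Main Theorem

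For $z\in M_{n,m}$, consider the lattice $L(z)=O^n+zO^m\subset\mathbb Q_p^n$. Then
$$\gamma(z)=\operatorname{vol}L(z).\tag{1}$$
Indeed, $L(ADB)=A\,L(D)$, the matrix $A$ preserves volume, and $L(D)$ is the product of the sets $O+d_iO$ and possibly some copies of $O$. In particular, $\gamma$ is unchanged by adding an integral matrix, so it is locally constant.

Put
$$\beta_n(\alpha)=\frac{1-p^{-\alpha}}{1-p^{\,n-\alpha}}\quad(\alpha>n),\qquad \beta_n(\alpha)=+\infty\quad(\alpha\le n).$$

**Lemma.** *Let $z\in M_{n,m}$, with $m\ge0$, and let $[z\ v]$ be $z$ with the column $v$ appended. Then*
$$\int_{\mathbb Q_p^n}\gamma([z\ v])^{-\alpha}\,dv=\beta_n(\alpha)\,\gamma(z)^{1-\alpha}.\tag{2}$$

*Proof.* Let $L=L(z)$. Let $r(v)$ be the order of $v$ modulo $L$, that is, the least $p^k$ with $k\ge 0$ and $p^kv\in L$. We have $L([z\ v])=L+Ov$ and $(L+Ov)/L\cong O/r(v)O$. Therefore
$$\gamma([z\ v])=\gamma(z)\,r(v).\tag{3}$$
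The set $\{v:r(v)\le p^k\}$ is $p^{-k}L$, which has volume $p^{nk}\gamma(z)$. Hence
$$\int_{\mathbb Q_p^n} r(v)^{-\alpha}\,dv=\gamma(z)\Bigl(1+\sum_{k\ge1}\bigl(p^{nk}-p^{n(k-1)}\bigr)p^{-k\alpha}\Bigr)=\gamma(z)\,\beta_n(\alpha).\tag{4}$$
Together, (3) and (4) give (2). ∎

**Proof of (a).** Integrate out the $m$ columns one at a time, using (2) and Tonelli's theorem. Each step lowers $\alpha$ by 1, so the integral equals
$$\beta_n(\alpha)\,\beta_n(\alpha-1)\cdots\beta_n(\alpha-m+1).$$
This is finite exactly when $\alpha-m+1>n$, and it is then the stated product. ∎

**Proof of (b).** By (2) with $\alpha=s+n+m+1$, deleting the last column sends $\mu_s^{n,m+1}$ to a probability measure proportional to $\gamma(z)^{-s-n-m}dz$. That measure is $\mu_s^{n,m}$. Transposition gives the statement for rows, and Kolmogorov's extension theorem gives $\mu_s^\infty$. ∎

## 3. Supplement: symmetries

Fix $s>-1$ and write $\mu^n=\mu_s^{n,n}$. For $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm{GL}_{2n}(O)$, put
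$$z*g=(a+zc)^{-1}(b+zd)\quad\text{on}\quad U_g=\{z\in M_{n,n}:\det(a+zc)\neq0\}.$$
Equivalently,
$$[1\ \ z]\,g=(a+zc)\,[1\ \ z*g].\tag{5}$$
It follows that $z\mapsto z*g$ is a bijection $U_g\to U_{g^{-1}}$, and that $(z*g)*g'=z*(gg')$ wherever the left side is defined. Since $\binom ac$ has rank $n$, the polynomial $\det(a+zc)$ is not identically zero. So the complement of $U_g$ has volume zero.

**Theorem 2** ([N1, Theorem 1.2]). *The measure $\mu^n$ is the unique Borel probability measure $\nu$ on $M_{n,n}$ such that*
$$\nu(E*g)=\int_E|\det(a+zc)|^s\,d\nu(z)\tag{6}$$
*for all $g\in\mathrm{GL}_{2n}(O)$ and all Borel sets $E\subset U_g$.*

The arXiv text of [N1] prints $\mathbb Q_p$ in place of $O$ in Theorem 1.2(a) and Proposition 1.4(b),(c). This is a misprint: for $n=1$ and $g=\operatorname{diag}(1,p)$, formula (6) would give $\mu^1(pO)=\mu^1(O)$. The proofs in [N1] concern $O$.

*Proof.* Put $h=a+zc$ and $w=z*g$. Applying both sides of (5) to $O^{2n}$ gives $L(z)=hL(w)$. Thus
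$$\gamma(w)=|\det h|^{-1}\gamma(z).$$
Differentiating $hw=b+zd$ gives $\delta w=h^{-1}\,\delta z\,(d-cw)$. The identity
$$\begin{pmatrix}1&z\\0&1\end{pmatrix}g\begin{pmatrix}1&-w\\0&1\end{pmatrix}=\begin{pmatrix}h&0\\c&d-cw\end{pmatrix}$$
shows that $|\det(d-cw)|=|\det h|^{-1}$. By the change of variables formula, $dw=|\det h|^{-2n}dz$. Hence
$$\gamma(w)^{-s-2n}\,dw=|\det h|^s\,\gamma(z)^{-s-2n}\,dz,$$
which is (6) for $\mu^n$.

For uniqueness we follow [N1]. A measure $\nu$ satisfying (6) is invariant under translations by integral matrices. So $\nu=f\mu^n$, with $f$ constant on cosets of $\mathrm{Mat}_n(O)$. Comparing (6) for $\nu$ and $\mu^n$ gives $f(z*g)=f(z)$ almost everywhere on $U_g$, and hence everywhere on $U_g$ by continuity.

For any $z$, the Smith form of $[1\ \ z]$ gives $[1\ \ z]=C\,[1\ \ 0]\,g$ with $C$ invertible and $g\in\mathrm{GL}_{2n}(O)$. Then $0\in U_g$ and $0*g=z$, so $f(z)=f(0)$. Thus $f$ is constant and $\nu=\mu^n$. ∎

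Now let $G_k$ be the set of integral matrices of block size $k+\infty+k+\infty$ of the form
$$g=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}a_k&0&b_k&*\\ *&a'&*&*\\ c_k&0&d_k&*\\0&0&0&d'\end{pmatrix},\qquad g_k:=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix}\in\mathrm{GL}_{2k}(O),$$
where $a'$ is lower triangular, $d'$ is upper triangular, and both have units on the diagonal.

After exchanging the first two block rows and the first two block columns, $g$ is block upper triangular with diagonal blocks $a',g_k,d'$. Hence $G_k$ is a group, whose matrix products involve only finite sums, and $g\mapsto g_k$ is a homomorphism.

The groups $G_k$ increase with $k$. Their union $G$ is generated by $G_0$ and the groups $\mathrm{GL}_{2k}(O)$, so it is the group $\overline{\overline{\mathrm{GL}}}(2\infty,O)$ of [N1]. Write $z_k$ for the upper left $k\times k$ corner of an infinite matrix $z$.

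**Theorem 3** ([N1, Theorem 1.5]). *The formula $z*g=(a+zc)^{-1}(b+zd)$ defines an action of $G$ on infinite matrices, up to $\mu_s^\infty$-null sets. The measure $\mu_s^\infty$ satisfies (6), where $|\det(a+zc)|$ means $|\det(a_k+z_kc_k)|$ for any $k$ with $g\in G_k$.*

*Proof.* For $g\in G_k$ we have
$$a+zc=\begin{pmatrix}a_k+z_kc_k&0\\ *&a'\end{pmatrix},\qquad b+zd=\begin{pmatrix}b_k+z_kd_k&*\\ *&*\end{pmatrix}.$$
Replacing $k$ by $k+1$ multiplies $\det(a_k+z_kc_k)$ by a diagonal entry of $a'$. So its absolute value does not depend on $k$.

For almost every $z$, the matrix $a+zc$ has an inverse of the same shape, and
$$(z*g)_k=z_k*g_k .$$
This holds for all large $k$, so the group law follows from the finite-dimensional one. It also reduces (6) to Theorem 2 whenever $E$ is determined by a finite corner. Such sets form an algebra generating the Borel sets, so (6) holds for all Borel $E$. ∎

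Proposition 1.4 of [N1] is a special case. If the diagonal entries of $a$ are eventually 1, the proof shows that $\det(a_k+z_kc_k)$ itself stabilizes, which is Proposition 1.6 of [N1].

## 4. Supplement: symmetric and alternating matrices

In [N1, §1.7] the corresponding integrals are left unevaluated, and the measures are shown to be finite for $s\ge0$. The series (4) evaluates both integrals for every $p$, including $p=2$.

The values themselves are not new. Both are cases of the Gindikin–Karpelevich formula, and the first is the Siegel series of the zero matrix (see [K], [S]).

**Theorem 4.** *For real $\alpha$, the following identities hold in $(0,+\infty]$:*
$$\int_{\mathrm{Sym}_n}\gamma^{-\alpha}\,dz=\beta_n(\alpha)\prod_{j=1}^{n-1}\beta_{n-j}(2\alpha-2j),\qquad \int_{\mathrm{Alt}_n}\gamma^{-\alpha}\,dz=\prod_{j=0}^{n-2}\beta_{n-1-j}(2\alpha-2j).$$
*Thus $\gamma^{-s-n-1}dz$ is finite on $\mathrm{Sym}_n$ exactly for $s>-1$, and $\gamma^{-s-n+1}dz$ is finite on $\mathrm{Alt}_n$, $n\ge 2$, exactly for $s>-1/2$. In these ranges, each normalized family is consistent under taking corners.*

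*Proof.* Let $z\in M_{n,n}$ satisfy $z^t=\varepsilon z$, where $\varepsilon=\pm1$. Put
$$X=\begin{pmatrix}z&v\\ \varepsilon v^t&\tau\end{pmatrix},\qquad y=\begin{pmatrix}z\\ \varepsilon v^t\end{pmatrix},$$
with $\tau=0$ if $\varepsilon=-1$. Let $r=r(v)$ be the order of $v$ modulo $L(z)$.

Since $y^t=\varepsilon[z\ v]$, formula (3) gives $\gamma(y)=r\gamma(z)$. The lattice $L(y)$ projects onto $L(z)$. By Fubini's theorem it therefore meets the last coordinate axis in a lattice of volume $r$, namely $r^{-1}O$.

The order of the column $(v,\tau)$ modulo $L(y)$ is a multiple of $r$. Write $rv=x+zu$ with $x,u\in O^n$. Subtracting $(x,0)+yu$ gives
$$r\,(v,\tau)\equiv(0,\ r\tau-\varepsilon v^tu)\pmod{L(y)}.$$
So this order is $r\max(1,|r^2\tau-\varepsilon rv^tu|)$. A second use of (3) yields
$$\gamma(X)=\gamma(z)\,r^2\max\bigl(1,\,|r^2\tau-\varepsilon rv^tu|\bigr).$$

In the symmetric case, the $(-\alpha)$-th power of the last factor has integral $r^2\beta_1(\alpha)$ over $\tau$. Then (4) gives
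$$\iint\gamma(X)^{-\alpha}\,d\tau\,dv=\beta_1(\alpha)\,\beta_n(2\alpha-2)\,\gamma(z)^{1-\alpha}.$$

In the alternating case, $\tau=0$ and $rv^tu=x^tu\in O$, because $u^tzu=0$. The last factor is therefore 1, and (4) gives
$$\int\gamma(X)^{-\alpha}\,dv=\beta_n(2\alpha)\,\gamma(z)^{1-\alpha}.$$

These two identities prove consistency, as in Section 2. The product formulas follow by induction from the values $\beta_1(\alpha)$ and $1$ at $n=1$, using $\prod_{j=0}^{n-1}\beta_1(\alpha-j)=\beta_n(\alpha)$. The first product is finite exactly for $\alpha>n$. For $n\ge2$, the second is finite exactly for $\alpha>n-3/2$. ∎
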